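\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[On the irregular boundary points for hypoelliptic PDE's]{On the size and shape of the set of irregular boundary points for Ole\u{\i}nik--Radkevi\v{c} PDE's:\\ a Kellogg-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35H10; 35K65; 35J70; 31D05; 28A78; 60J45}
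\keywords{Dirichlet problem, irregular boundary points, semipolar sets, Hausdorff measure, hypoelliptic operators, heat equation}

\begin{document}

\begin{abstract}
Let $\LL=\dv(A\nabla)+b\cdot\nabla$ be a non totally degenerate operator with smooth coefficients and nonnegative characteristic form, satisfying the rank condition of Ole\u{\i}nik--Radkevi\v{c} or of H\"ormander. Kellogg's theorem, by which the irregular boundary points of an open set form a polar set, fails in this class, and already for the heat operator.

We find its exact substitute. Up to a polar set, the irregular points of any bounded open set lie in countably many compact sets which have finite Hausdorff measure of codimension two for the control distance and which, at small scales, avoid their own propagation cones. This property characterizes the semipolar sets.

The result is new for the heat equation, where it gives the converse of a theorem of Hansen and Netuka. In that case a set is semipolar if and only if, up to a polar set, it is covered by the characteristic sets of countably many $C^2$ hypersurfaces, and $C^2$ cannot be replaced by $C^{2,\alpha}$.
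\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected open subset of $\R^N$, $N\ge 2$. The operators studied in this paper have the form
\begin{equation}\label{op}
\LL=\sum_{i,j=1}^N\partial_{x_i}(a_{ij}\partial_{x_j})+\sum_{j=1}^N b_j\partial_{x_j}=\dv(A\nabla)+b\cdot\nabla .
\end{equation}
We identify vector fields with first order operators. We always require
\begin{itemize}
\item[(H1)] $A$ and $b$ are smooth, $A=A^T\ge 0$ and $a_{11}>0$ in $X$,
\end{itemize}
together with one of the following two conditions:
\begin{itemize}
\item[(H2)] the Lie algebra generated by $b$ and the rows of $A$ has rank $N$ everywhere;
\item[(H2$'$)] $A=\sum_{i=1}^m X_i\otimes X_i$ with smooth vector fields $X_i$, and the Lie algebra generated by $b,X_1,\dots,X_m$ has rank $N$ everywhere.
\end{itemize}
The first is the condition of Ole\u{\i}nik and Radkevi\v{c} \cite{OR}. Under the second, $\LL=\sum X_i^2+X_0$ with $X_0=b+\sum(\dv X_i)X_i$, and we call $\LL$ a \emph{H\"ormander operator} \cite{Ho}. In both cases $\LL$ and its adjoint $\LL^*$ are hypoelliptic. An evolution operator $\LL_0-\partial_t$ belongs to this class whenever the rank condition holds in the variables $(x,t)$.

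For a bounded open set $\Omega$ with $\overline\Omega\subseteq X$ and $\varphi\in C(\partial\Omega)$, let $H^\Omega_\varphi$ be the Perron--Wiener solution of
\[
\begin{cases}\LL u=0 \text{ in }\Omega,\\ u|_{\partial\Omega}=\varphi.\end{cases}
\]
We write $I(\Omega)$ for the set of \emph{irregular} points, that is, of the $x_0\in\partial\Omega$ at which $H^\Omega_\varphi$ fails to tend to $\varphi(x_0)$ for some $\varphi$.

For the Laplacian, Kellogg's theorem says that $I(\Omega)$ is \emph{polar}: locally, some superharmonic function equals $+\infty$ on it. This is false for the heat operator. If a closed horizontal disc is removed from an open set, all its points become irregular, and the disc is not polar. The general theory of harmonic spaces only says that $I(\Omega)$ is \emph{semipolar}, that is, a countable union of sets which are thin at every point. Since thinness is another name for irregularity, this does not tell how large $I(\Omega)$ can be, or what it looks like.

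We answer both questions in terms of the geometry of $\LL$. An \emph{$r$-path} is an absolutely continuous curve $\gamma:[0,1]\to X$ such that
\begin{equation}\label{path}
\dot\gamma=A^{1/2}(\gamma)\,\alpha+\alpha_0\, b(\gamma),\qquad |\alpha|\le r,\quad |\alpha_0|\le r^2,
\end{equation}
with measurable controls $\alpha,\alpha_0$. It is a \emph{propagation} path if $\alpha_0\ge0$. The control distance $d(x,y)$ is the infimum of the $r$ for which an $r$-path joins $x$ to $y$, and $B(x,r)$ denotes its open balls. With $|\cdot|$ the Lebesgue measure, we set $h(x,r)=|B(x,r)|/r^2$ and
\[
\HH(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_j h(x_j,r_j)\ \Big|\ E\subseteq\bigcup_j B(x_j,r_j),\ r_j<\delta\Big\}.
\]
Thus $\HH$ is the Hausdorff measure of codimension two. Next, let $\PP(x,r)$ be the set of endpoints of the propagation $r$-paths starting from $x$. For $0<\eps<1$ and $x\ne y$, we say that $y$ lies in the \emph{$\eps$-propagation cone} of $x$, and write $x\prec_\eps y$, if
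\[
B(y,\eps r)\subseteq \PP(x,r/\eps),\qquad\text{where } r=d(x,y).
\]
A compact set $S$ is called \emph{achronal} if for every $\eps$ there is $\delta>0$ such that no $x,y\in S$ with $d(x,y)<\delta$ satisfy $x\prec_\eps y$.

Here is our main result.

\begin{theorem}\label{main}
For a set $E\subseteq X$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $E$ is semipolar;
\item[$(ii)$] up to a polar set, $E$ has $\sigma$-finite $\HH$-measure;
\item[$(iii)$] up to a polar set, $E$ is covered by countably many compact achronal sets of finite $\HH$-measure;
\item[$(iv)$] up to a polar set, $E$ is covered by countably many sets $I(\Omega_j)$.
\end{itemize}
In particular, $(ii)$ and $(iii)$ hold for $E=I(\Omega)$, whatever the bounded open set $\Omega$ with $\overline\Omega\subseteq X$. Moreover, every set of zero $\HH$-measure is polar.
\end{theorem}

If $b=0$, then $x\prec_{1/2}y$ for all $x\neq y$, achronal sets are finite, and we recover Kellogg's theorem. For the heat operator in $\R^{n+1}$, $\HH$ is comparable to the $n$-dimensional parabolic Hausdorff measure, and $(iii)$ becomes a rectifiability statement.

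\begin{theorem}\label{heat}
Let $\LL=\varDelta-\partial_t$ in $\R^{n+1}$, $n\ge1$. A set is semipolar if and only if, up to a polar set, it is covered by countably many sets
\[
\{(x,f(x))\ |\ \nabla f(x)=0\},\qquad f\in C^2(\R^n).
\]
This becomes false if each $f$ is required to be locally $C^{2,\alpha}$ for some $\alpha>0$.
\end{theorem}

We point out two consequences of Theorem \ref{main}. Harmonic measure does not charge polar sets, so its restriction to $I(\Omega)$ is carried by countably many achronal sets and has a density with respect to $\HH$. Also, a set of $\sigma$-finite $\HH$-measure which meets every achronal set in an $\HH$-null set is polar. If it is compact, it is therefore removable for bounded solutions. This is a counterpart of David's theorem \cite{Da} on the analytic capacity of unrectifiable sets.

Much is known on the regularity of a single boundary point. The Wiener test for the heat equation is due to Evans and Gariepy \cite{EG}. Tests for Kolmogorov operators were obtained by Kogoj, Lanconelli and Tralli \cite{KLT} and by Garofalo \cite{Ga}, and criteria under two-sided Gaussian bounds by Jung, Kim and Lee \cite{JKL}. The starting point of the present work is Kogoj's Tikhonov-type theorem \cite{Ko}, which identifies the irregular lateral points of a cylinder $\Omega\times]0,T[$ for $\LL_0-\partial_t$ with $I(\Omega)\times]0,T[$, where $I(\Omega)$ refers to $\LL_0$.

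Less is known on the irregular set as a whole. Semipolar sets are polar under a sector condition (Silverstein \cite{Si}), or when the Green function has a triangle property (Hansen and Netuka \cite{HN1}). Both assumptions exclude the heat operator. For that operator Taylor and Watson \cite{TW} proved in 1985 that $\HH$-null sets are polar, and asked whether sets of finite $\HH$-measure are semipolar. Hansen and Netuka \cite{HN2} answered affirmatively, in an abstract setting where the Hausdorff measure is built on the level sets of the Green function. Theirs is the closest earlier work. It contains $(ii)\Rightarrow(i)$ for the heat equation, and it shows that semipolar subsets of a vertical line in $\R^{1+1}$ are polar. The substance of Theorem \ref{main} lies in the opposite implications $(i)\Rightarrow(ii)$ and $(i)\Rightarrow(iii)$. As far as we know, these are new even for the heat equation in one space variable.

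The plan of the paper is the following. Section 2 collects the potential theory we use. In Section 3 we prove two maximum principles for Green potentials of H\"ormander operators. The first shows that a measure with bounded potential on a semipolar set has positive upper density. The second shows that such a measure lives on achronal sets. We then compare a general $\LL$, outside a polar set, with H\"ormander operators which agree with it to infinite order. Theorem \ref{main} is proved in Section 4. In Section 5 we make it explicit for heat and degenerate Ornstein--Uhlenbeck evolution operators, and we prove Theorem \ref{heat}.

\section{The $\LL$-harmonic space}

\subsection{Green sets and the diffusion}
On every relatively compact open subset of $X$, the solutions of $\LL u=0$ form a harmonic space with the Doob convergence property \cite{KP,Ko}. Bony's construction \cite[Sections 5 and 6]{Bo} uses only hypoellipticity, non total degeneracy and the maximum principle (cf.\ \cite[Section 3]{KP}). It provides a basis of regular open sets $U\subset\subset X$, which we call \emph{Green sets}, each with a Green function $G\ge0$, smooth off the diagonal. We put $G=0$ on the diagonal, so that the potential $G\mu=\int G(\cdot,y)\,d\mu(y)$ of a measure $\mu\ge0$ is lower semicontinuous. We write $Gf$ if $\mu=f\,dy$. One has
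\begin{equation}\label{green}
\LL G(\cdot,y)=-\delta_y,\qquad \sup_{y\in U}\|G(\cdot,y)\|_{L^1(U)}<\infty .
\end{equation}
The function $G1$ is continuous and positive. As $x\to\partial U$, both $G1(x)$ and $G(x,y)$ tend to $0$, the latter locally uniformly in $y$.

The matrix $A^{1/2}$ is locally Lipschitz, so $\LL$ generates a diffusion $(\xi_t,\Prob_x)$. Let $\zeta$ be its exit time from $U$. For a function $f$ on $U$ we agree that $f(\xi_t)=0$ when $\zeta\le t\le\infty$. By It\^o's formula,
\begin{equation}\label{occ}
Gf(x)=\Exp_x\int_0^\zeta f(\xi_t)\,dt .
\end{equation}
We use the standard correspondence between harmonic spaces and diffusions \cite{BH}. The nonnegative hyperharmonic functions on $U$ are the excessive functions of the process killed at $\zeta$, and they are increasing limits of potentials $Gf$ with $f\ge0$ bounded. For a Borel set $E\subseteq U$ let $T_E=\inf\{t>0\,|\,\xi_t\in E\}$. The balayage of $1$ on $E$ is $\widehat R^E_1(x)=\Prob_x(T_E<\zeta)$. The set $E$ is polar if and only if $\widehat R_1^E=0$, and it is thin at $x$ if and only if $\Prob_x(T_E=0)=0$. A set which is thin at every point is called \emph{totally thin}.

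\subsection{Polar and semipolar sets}
Polarity and semipolarity are local properties \cite[Chapter 6]{CC}. We shall use the following known facts.
\begin{itemize}
\item[(P1)] A point $x\in\partial\Omega$ is irregular if and only if $X\sm\Omega$ is thin at $x$, and $I(\Omega)$ is semipolar \cite{BH,CC}.
\item[(P2)] A non-polar Borel set contains a non-polar compact set. A semipolar set is covered by countably many totally thin Borel sets \cite[VI.5]{BH}.
\item[(P3)] A Borel set $E\subseteq U$ is not semipolar if and only if some nonzero continuous real potential on $U$ is harmonic outside a compact subset of $E$ (\cite[VI.8.8]{BH}; see also \cite[Section 4]{HN2}).
\item[(P4)] If $E\subseteq U$ is semipolar, there is a Radon measure on $U$ which is positive on every non-polar Borel subset of $E$ (\cite[Theorem 1.5]{Ha} and \cite[Remark 6.4]{HN3}).
\end{itemize}

Let $\MM(E)$ be the set of nonzero finite positive measures with compact support contained in $E$. Parts $(a)$ and $(d)$ of the next lemma are the usual criteria, which we verify in our setting.

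\begin{lemma}\label{crit}
Let $E$ be a Borel subset of a Green set $U$.
\begin{itemize}
\item[$(a)$] $E$ is not polar if and only if $G\mu$ is bounded for some $\mu\in\MM(E)$.
\item[$(b)$] Submanifolds of codimension two are polar. In particular, points are polar and measures with bounded potential have no atoms.
\item[$(c)$] If $x\ne y$, then $G(\xi_t,y)$ is a $\Prob_x$-supermartingale. Hence, if $\mu$ has no atoms, $\Exp_x\,G\mu(\xi_t)\le G\mu(x)$ for all $x\in U$.
\item[$(d)$] $E$ is not semipolar if and only if $G\mu$ is finite and continuous for some $\mu\in\MM(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a remark. Let $u\not\equiv0$ be superharmonic in $U$ and harmonic outside a compact set $K$, with $0\le u\le C\,G1$. Since $u$ is an increasing limit of potentials $Gf$, the distribution $\mu=-\LL u$ is a positive measure on $K$. The function $u-G\mu$ agrees a.e.\ with a solution which vanishes on $\partial U$, so $u=G\mu$ a.e. By lower semicontinuity, $\mu\ne0$ and $G\mu\le\sup u$ everywhere.

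$(a)$ If $E$ is not polar, apply the remark to $\widehat R^K_1$, where $K\subseteq E$ is compact and not polar. Conversely, let $\mu$ be supported in a compact polar set $K$, with $G\mu$ bounded. For $x\notin K$ the process $G\mu(\xi_t)$ is a bounded $\Prob_x$-martingale which vanishes at time $\zeta$, so $G\mu(x)=0$. Also $|K|=0$, because $G1_K=0$ by \eqref{occ}. Hence $\mu=-\LL G\mu=0$.

$(b)$ Let $\mu$ be supported in a compact subset $K\subseteq U$ of such a submanifold, with $u=G\mu\le1$. We must show that $\mu=0$. Let $f_k\ge0$ be mollifications of $\mu$. Choose a smooth, concave, nondecreasing function $\chi\le 2$ with $\chi(s)=s$ for $s\le1$, and put $u_k=\chi(Gf_k)$. Then $u_k$ is smooth, $\LL u_k\le0$, and $u_k\to u$ outside $K$. Since
\[
\LL\big((2-u_k)^2\big)\ge 2|A^{1/2}\nabla u_k|^2,
\]
the sequence $A^{1/2}\nabla u_k$ is bounded in $L^2_{\rm loc}$. If $V$ is a weak limit point, then
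\[
\int\phi\,d\mu=\int\langle V,A^{1/2}\nabla\phi\rangle\,dx+\int u\,\dv(\phi b)\,dx\qquad\forall\phi\in C_0^\infty(U).
\]
The Euclidean $\delta$-neighborhood $K_\delta$ of $K$ has measure $O(\delta^2)$. Take $0\le\phi\le1$ supported in $K_\delta$, with $\phi=1$ on $K$ and $|\nabla\phi|\le C/\delta$. We get $\mu(K)\le C\|V\|_{L^2(K_\delta)}+C\delta$, which tends to $0$.

$(c)$ By $(b)$ the diffusion never reaches $y$, so $G(\xi_t,y)$ is a nonnegative local martingale on $[0,\zeta[$. Fatou's lemma gives the first claim, and integration in $y$ the second.

$(d)$ If $G\mu$ is finite and continuous, then it is bounded, it is superharmonic by $(c)$, and it vanishes on $\partial U$. So it is a potential, and (P3) applies. Conversely, let $p$ be a potential as in (P3). By the minimum principle $p\le C\,G1$. The remark gives $\mu\in\MM(E)$ with $G\mu=p$ a.e., and $G\mu\le p$ everywhere by lower semicontinuity. By $(c)$ and \eqref{occ},
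\[
G\mu(x)\ge\frac1t\int_0^t\Exp_x\,G\mu(\xi_s)\,ds=\frac1t\int_0^t\Exp_x\,p(\xi_s)\,ds\longrightarrow p(x)\quad\text{as }t\to0 .
\]
Thus $G\mu=p$.
\end{proof}

\section{Preliminary results}

Under either rank condition we have, locally and for some integer $s$,
\begin{equation}\label{eucl}
c|x-y|\le d(x,y)\le C|x-y|^{1/s}.
\end{equation}
This follows from \cite{NSW}; under (H2) one notes that the rows of $A$ are images under $A^{1/2}$ of locally bounded vectors.

\subsection{Estimates for H\"ormander operators}
In this subsection and the next, $\LL$ satisfies (H2$'$) and $U$ is a Green set. Centers of balls range in a fixed compact subset of $U$. Radii, and the distances which occur in the estimates, are smaller than some $r_0>0$. In \eqref{path} we may replace $A^{1/2}\alpha$ by $\sum\alpha_iX_i$. Hence $d$ is the distance associated with the fields $X_i$, of weight one, and $b$, of weight two. Using $X_0$ in place of $b$ gives a locally equivalent distance.

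We recall the results of Nagel, Stein and Wainger \cite{NSW}; see \cite[Chapter 3]{St} and \cite{BB} for the weighted form used here. First, $|B(x,2r)|\le C|B(x,r)|$. So $h(x,r)$ and $h(y,r')$ are comparable when $r$ and $r'$ are comparable and $d(x,y)\le Cr$; we use this without comment. Second, if $\mathbb B$ is the unit ball of $\R^N$, there are $\kappa>0$ and smooth embeddings $\Phi_{x,r}:\mathbb B\to X$ such that
\[
\Phi_{x,r}(0)=x,\qquad B(x,\kappa r)\subseteq\Phi_{x,r}(\tfrac12\mathbb B)\subseteq\Phi_{x,r}(\mathbb B)\subseteq B(x,r).
\]
Their Jacobian is comparable to $|B(x,r)|$. The pull-backs of $rX_1,\dots,rX_m,r^2b$ are bounded in $C^\infty$ and satisfy the rank condition uniformly in $x$ and $r$.

Consequently there are cutoff functions $\phi\in C_0^\infty(B(x,r))$ with
\begin{equation}\label{cut}
0\le\phi\le1,\qquad \phi=1\text{ on }B(x,\kappa r),\qquad |\LL\phi|+|\LL^*\phi|\le Cr^{-2}.
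\end{equation}
Moreover, H\"ormander's subelliptic estimates hold uniformly for the rescaled operators. If $\LL v=0$ in $B(x,r)$ and $Z$ is a product of the fields $X_i$, $b$ of total weight $k\ge0$, they give
\begin{equation}\label{int}
|Zv(x)|\le \frac{C_k}{r^{k}|B(x,r)|}\int_{B(x,r)}|v|\,dy .
\end{equation}
Finally, if $N\ge3$,
\begin{equation}\label{size}
G(x,y)\le \frac{C}{h(y,d(x,y))}.
\end{equation}
Indeed, $\LL$ has a local fundamental solution satisfying this bound in absolute value (\cite{NSW}; see \cite{BBMP} for operators with drift). Its difference with $G$ is locally bounded, by \eqref{green} and \eqref{int}.

\emph{Up to and including Lemma \ref{max2} we assume that \eqref{size} holds.} Summation over dyadic annuli gives
\begin{equation}\label{l1}
\int_{B(x,r)}\big(G(x,w)+G(w,x)\big)\,dw\le Cr^2 .
\end{equation}
Applying \eqref{int} to $G(\cdot,y)$ along a $\frac32d(x,z)$-path from $x$ to $z$, we obtain
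\begin{equation}\label{lip}
|G(z,y)-G(x,y)|\le \frac{d(x,z)}{d(x,y)}\,\frac{C}{h(y,d(x,y))}\qquad\text{if }2d(x,z)\le d(x,y).
\end{equation}
Dynkin's formula for the function in \eqref{cut} gives
\begin{equation}\label{exit}
\Prob_x\big(\xi\text{ leaves }B(x,r)\text{ by time }t\big)\le Ct/r^2 .
\end{equation}

We need a slightly larger version of the propagation cones. For $r=d(x,y)>0$, write $x\prec^*_\eps y$ if every point of $B(y,\eps r)$ is at distance less than $r^2$ from $\PP(x,r/\eps)$. A compact set is \emph{strongly achronal} if it satisfies the definition of an achronal set with $\prec^*_\eps$ in place of $\prec_\eps$. Such a set is achronal.

\begin{lemma}\label{lower}
For every $\eps\in]0,1[$ there is $c>0$ such that $G(x,y)\ge c/h(y,r)$ whenever $x\prec_\eps^*y$ and $r=d(x,y)<c$.
\end{lemma}

\begin{proof}
We first show that for every $\theta\in]0,1[$ there is $p>0$ such that
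\begin{equation}\label{hit}
\Prob_x(T_{B(w,\theta\rho)}<\zeta)\ge p\qquad\text{if }\rho<p,\ w\in\PP(x,\rho).
\end{equation}
Otherwise this probability tends to $0$ along a sequence $(x_k,w_k,\rho_k)$ with $\rho_k\to0$. Let $R_k=2\rho_k/\kappa$ and $\Phi_k=\Phi_{x_k,R_k}$. Along a subsequence, the pull-backs of $R_k^2b,R_kX_1,\dots,R_kX_m$ converge in $C^\infty$ to fields $Y_0,Y_1,\dots,Y_m$. The pull-backs of the propagation paths from $x_k$ to $w_k$ lie in $\frac12\mathbb B$. We may assume that they converge uniformly to a solution of $\dot\gamma=\sum_{i=0}^m\alpha_iY_i(\gamma)$, $\gamma(0)=0$, with bounded controls and $\alpha_0\ge0$. By the uniform rank condition, there is an open Euclidean ball $D\subseteq\frac34\mathbb B$ centered at $\gamma(1)$ such that $\Phi_k(D)\subseteq B(w_k,\theta\rho_k)$ for large $k$.

Increasing $\alpha_0$ slightly and changing the parameter, we get a path in $\frac34\mathbb B$ from $0$ to $D$ with $\alpha_0=1$. By the support theorem \cite{SV}, the diffusion generated by $\sum_{i\ge1} Y_i^2+Y_0$ and started at $0$ enters $D$ before leaving $\frac34\mathbb B$ with positive probability. This event is open in path space. After cutting off the coefficients near $\partial\mathbb B$, the processes $\Phi_k^{-1}(\xi_{R_k^2t})$ converge in law to that diffusion. This contradiction proves \eqref{hit}.

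Now let $\phi$ be the cutoff function of $B(y,\eps r)$. Then
\[
1=-\int G(w,y)\,\LL^*\phi(w)\,dw\le \frac{C}{\eps^2r^2}\int_{B(y,\eps r)}G(w,y)\,dw .
\]
By \eqref{l1}, the ball $B(y,\theta_1r)$ contributes at most $1/2$ to the right-hand side if $\theta_1=\theta_1(\eps)$ is small. So there is $w\in B(y,\eps r)\sm B(y,\theta_1r)$ with $G(w,y)\ge 2c_1/h(y,r)$, where $c_1=c_1(\eps)>0$. By \eqref{lip}, $G(\cdot,y)\ge c_1/h(y,r)$ on $B(w,2\theta_2r)$ for some $\theta_2=\theta_2(\eps)\in]0,1[$. If $r<\theta_2$, there is $w'\in\PP(x,r/\eps)$ with $d(w,w')<\theta_2r$. By \eqref{hit}, for small $r$ the diffusion started at $x$ reaches $B(w',\theta_2r)$ with probability at least $p=p(\eps)$. Lemma \ref{crit}$(c)$ gives $G(x,y)\ge pc_1/h(y,r)$.
\end{proof}

\subsection{Two maximum principles}
A potential need not be controlled by its values on the support of its measure. For instance, the heat potential of a horizontal disc vanishes on the disc. We show that such control does hold when the measure has small density, and also when its support is approached within cones. The first lemma adapts the nearest point argument behind the classical continuity principle \cite{La}.

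\begin{lemma}\label{max1}
Let $\nu$ be a finite measure on a compact set $K$, and suppose that $K\cup\{z\}$ has diameter less than $r_0/4$. Then
\[
G\nu(z)\le\sup_KG\nu+C\sup_{x\in K,\ r<r_0}\frac{\nu(B(x,r))}{h(x,r)} .
\]
\end{lemma}

\begin{proof}
We may assume $z\notin K$. Let $x\in K$ be a point nearest to $z$, and $\rho=d(x,z)$. If $y\in K\cap B(x,2\rho)$, then $\rho\le d(z,y)\le3\rho$, so $G(z,y)\le C/h(x,2\rho)$ by \eqref{size}. If $y\in K$ and $2^k\rho\le d(x,y)<2^{k+1}\rho$ with $k\ge1$, then by \eqref{lip}
\[
G(z,y)\le G(x,y)+\frac{C\,2^{-k}}{h(x,2^{k+1}\rho)}.
\]
Integrate these inequalities with respect to $\nu$ and add them.
\end{proof}

The second lemma is a quantitative form of the classical domination argument by sets which are not co-thin (cf.\ \cite{Do}).

\begin{lemma}\label{max2}
Let $K'\subseteq K$ be compact sets and $a>0$. Suppose that every $y\in K'$ is the limit of points $x_k\in K\sm\{y\}$ with
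\[
G(x_k,y)\,h(y,d(x_k,y))\ge a .
\]
Then there is a constant $C$ such that $\sup_UG\nu\le C\sup_KG\nu$ for every finite measure $\nu$ on $K'$ without atoms.
\end{lemma}

\begin{proof}
Let $\sup_KG\nu<M<\infty$ and $F=\{G\nu\le2M\}$, a relatively closed subset of $U$. Fix $y\in K'$, take $x_k$ as in the statement, and put $r_k=d(x_k,y)$. The constants below do not depend on $\nu$, $M$, $y$ or $k$. By \eqref{lip} there is $\theta\in]0,\frac12[$ such that
\begin{equation}\label{big}
G(\cdot,y)\ge\frac a{2h(y,r_k)}\quad\text{on }F_k:=F\cap\overline{B(x_k,\theta r_k)} .
\end{equation}

We claim that $|F_k|\ge c\,|B(y,r_k)|$. Since $x_k\in K$, Lemma \ref{crit}$(c)$ and Markov's inequality give $\Prob_{x_k}(G\nu(\xi_t)>2M)\le\frac12$ for all $t$. Together with \eqref{exit}, this yields $\Prob_{x_k}(\xi_t\in F_k,\ t<\zeta)\ge\frac14$ for $t\le c_1r_k^2$. Now use \eqref{occ}, then \eqref{l1} inside $B(x_k,\lambda r_k)$ and \eqref{size} outside it. For $0<\lambda<1$ we get
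\[
\frac{c_1r_k^2}{4}\le\int_{F_k}G(x_k,w)\,dw\le C\lambda^2r_k^2+\frac{C_\lambda|F_k|}{h(y,r_k)} .
\]
The claim follows by choosing $\lambda$ small.

Let $f_k=1_{F_k}/|F_k|$. By \eqref{l1}, the claim and \eqref{big},
\[
Gf_k\le \frac{C}{h(y,r_k)}\le C_1\,G(\cdot,y)\quad\text{on }F_k .
\]
Let $\tau\le\tau_k$ be the first entry times of $\xi$ into $F$ and $F_k$. For $z\in U\sm\{y\}$, the strong Markov property in \eqref{occ} and Lemma \ref{crit}$(c)$ give
\[
Gf_k(z)=\Exp_z\,Gf_k(\xi_{\tau_k})\le C_1\Exp_z\,G(\xi_{\tau_k},y)\le C_1\Exp_z\,G(\xi_\tau,y).
\]
The sets $F_k$ shrink to $y$, so $Gf_k(z)\to G(z,y)$. Hence $G(z,y)\le C_1\Exp_z\,G(\xi_\tau,y)$ for all $y\in K'\sm\{z\}$. The time $\tau$ does not depend on $y$. Integrating with respect to $\nu$, we conclude that
\[
G\nu(z)\le C_1\Exp_z\,G\nu(\xi_\tau)\le 2C_1M.\qedhere
\]
\end{proof}

These two lemmata lead to the key step in the proof of Theorem \ref{main}. Define the upper density
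\[
\Theta_\mu(x)=\limsup_{k\to\infty}\frac{\mu(B(x,2^{-k}))}{h(x,2^{-k})}.
\]

\begin{proposition}\label{key}
Let $\LL$ be a H\"ormander operator, $N\ge2$. Let $\mu\in\MM(U)$ have bounded potential and semipolar support. Then there is a strongly achronal compact set $S\subseteq\supp\mu$ with $\mu(S)>0$ and $\inf_S\Theta_\mu>0$. Moreover $\HH(S)<\infty$.
\end{proposition}

\begin{proof}
The last assertion follows from the others. Indeed, if $\Theta_\mu>\theta>0$ on $S$, the $5r$-covering lemma gives $\HH(S)\le C\mu(U)/\theta$.

\emph{The case $N\ge3$.} For each $x$, the integral $\int_{B(x,r)}G(x,y)\,d\mu(y)$ decreases to $0$ as $r\to0$. By Egorov's theorem, the convergence is uniform on a compact set $K\subseteq\supp\mu$ with $\mu(K)>0$. We take $K$ of diameter less than $r_0/8$.

Let $K'\subseteq K$ be any compact set with $\mu(K')>0$. For $z\in K'$, let $\nu_{z,\delta}$ be the restriction of $\mu$ to $K'\cap B(z,\delta)$. Its mass tends to $0$ with $\delta$, since $\mu$ has no atoms. For $x\in K$, split the integral $G\nu_{z,\delta}(x)$ into the parts inside and outside $B(x,r)$. Letting first $\delta$ and then $r$ tend to $0$, we find
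\begin{equation}\label{small}
\lim_{\delta\to0}\ \sup_KG\nu_{z,\delta}=0\qquad\forall z\in K'.
\end{equation}
On the other hand, it is \emph{impossible} that
\begin{equation}\label{imposs}
\lim_{\delta\to0}\ \sup_{B(z,\delta)}G\nu_{z,\delta}=0\qquad\forall z\in K'.
\end{equation}
Indeed, $G(\mu|_{K'}-\nu_{z,\delta})$ is continuous near $z$. So \eqref{imposs} would make $G(\mu|_{K'})$ continuous at each point of $K'$, hence in $U$. By Lemma \ref{crit}$(d)$, $K'$ would not be semipolar.

It follows that $\Theta_\mu>0$ $\mu$-a.e.\ on $K$. Otherwise, by Egorov's theorem and doubling, we could choose $K'$ so that $\mu(B(x,r))/h(x,r)\to0$ uniformly on $K'$ as $r\to0$. Then
\[
\lim_{\delta\to0}\ \sup_{x\in K',\ r<r_0}\frac{\nu_{z,\delta}(B(x,r))}{h(x,r)}=0,
\]
and Lemma \ref{max1}, applied on $K'$, together with \eqref{small} would give \eqref{imposs}.

Next, for $y\in K$ set
\[
\Lambda_k(y)=\sup\{G(x,y)\,h(y,d(x,y))\ |\ x\in K,\ 0<d(x,y)<1/k\},
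\]
with $\sup\emptyset=0$. These functions are lower semicontinuous and decrease with $k$. Their limit is $0$ $\mu$-a.e.\ on $K$. Otherwise we could choose $K'$ so that the limit exceeds some $a>0$ on $K'$, and Lemma \ref{max2} together with \eqref{small} would give \eqref{imposs}.

By Egorov's theorem there is a compact set $S\subseteq K$ with $\mu(S)>0$, on which $\Theta_\mu$ is bounded away from zero and $\Lambda_k\to0$ uniformly. By Lemma \ref{lower}, $S$ is strongly achronal.

\emph{The case $N=2$.} Consider $\widetilde\LL=\LL+\partial_\sigma^2$ in $X\times\R$, and mark with a tilde the objects attached to it. Fix $x_0\in\supp\mu$ and a Green set $\widetilde U\subseteq U\times\R$ containing $(x_0,0)$. Let $Q',Q\subseteq\widetilde U$ be compact neighborhoods of this point, with $Q'$ in the interior of $Q$. In the interior of $Q$, the potential of $(\mu\otimes d\sigma)|_Q$ differs a.e.\ from $G\mu(x)$ by a solution. So, by lower semicontinuity, $\widetilde\mu=(\mu\otimes d\sigma)|_{Q'}$ has bounded potential. The first component of $\widetilde\xi$ is $\xi$. Hence the product of a totally thin Borel set with $\R$ is totally thin, and $\supp\widetilde\mu$ is semipolar.

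Let $\widetilde S$ be given by the first case. By Fubini's theorem, some slice $S=\{x\,|\,(x,\sigma)\in\widetilde S\}$ has $\mu(S)>0$. We have
\[
B(x,\tfrac r2)\times]\sigma-\tfrac r2,\sigma+\tfrac r2[\ \subseteq\widetilde B((x,\sigma),r)\subseteq B(x,r)\times]\sigma-r,\sigma+r[,
\]
so $\Theta_{\widetilde\mu}(x,\sigma)\le C\,\Theta_\mu(x)$. Also $\widetilde d((x,\sigma),(y,\sigma))=d(x,y)$, and $x\prec^*_\eps y$ implies $(x,\sigma)\prec^*_{\eps/2}(y,\sigma)$. Thus $S$ has the required properties.
\end{proof}

\subsection{Reduction to H\"ormander operators}
We now assume (H2). The matrix $A$ need not be a sum of squares of smooth vector fields, so the preceding estimates are not available. We say that a smooth function is \emph{flat} on a set if it vanishes there with all its derivatives. A set is \emph{small} if it is covered by countably many submanifolds of codimension two. Small sets are polar by Lemma \ref{crit}$(b)$. In the next proof we split off one square at a time, in the spirit of \cite{FP}.

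\begin{lemma}\label{sos}
The set $X$ is the union of a small set and of countably many compact sets $K$ with the following property: in a neighborhood of $K$ there are smooth vector fields $X_1,\dots,X_m$ such that $A-\sum X_i\otimes X_i$ is flat on $K$.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $A$ be any smooth symmetric matrix on an open set, and let $Z$ be a set of points $x$ such that
\begin{equation}\label{formal}
A(y)\ge-C_{x,l}\,|y-x|^l\,\mathrm{Id}\quad\text{for $y$ near $x$ and every }l .
\end{equation}
Then $Z$ is the union of a small set and of countably many sets on each of which $A-\sum X_i\otimes X_i$ is flat, for suitable smooth fields defined near that set. The lemma follows, since the set where a smooth matrix is flat is $\sigma$-compact.

We argue by induction on the number of rows of $A$ which are not identically zero. The points where $A$ is flat need no vector fields, and this also starts the induction. Let $Z_k$ be the set of points of $Z$ where $A$ vanishes exactly to order $k\ge0$. By Lindel\"of's theorem we may localize freely.

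Let $k\ge1$. Near a point of $Z_k$, some derivative $\psi$ of order $k-1$ of an entry of $A$ has $\nabla\psi\ne0$, and $\psi=0$ on $Z_k$. Take local coordinates $(x',\psi)$ and expand each entry of $A$ by Taylor's formula:
\[
A=\sum_{l<k}\psi^lA_l(x')+\psi^kA_k(x',\psi).
\]
The matrices $A_l$ with $l<k$ vanish on $Z_k$. The zeros of finite order of a smooth function of $x'$ lie in countably many hypersurfaces of $\{\psi=0\}$, since each is a simple zero of some derivative. So, after removing a small set from $Z_k$, we may assume that $A-\psi^kA_k$ is flat on $Z_k$. If $k=0$, the same holds with $\psi=1$ and $A_k=A$.

At $x\in Z_k$ we have $A_k(x)\ne0$. Using \eqref{formal}, along a curve transversal to $\{\psi=0\}$ if $k\ge1$, we see that $k$ is even and $A_k(x)\ge0$. Hence a diagonal entry $q=\langle A_ke_j,e_j\rangle$ is positive near $x$. There we set
\[
Y=q^{-1/2}\psi^{k/2}A_ke_j,\qquad \widehat A=\psi^kA_k-Y\otimes Y .
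\]
Then $A-Y\otimes Y-\widehat A$ is flat on $Z_k$. Moreover
\[
\langle\widehat Av,v\rangle=\langle\psi^kA_k\Pi v,\Pi v\rangle,\qquad\text{where }\ \Pi v=v-q^{-1}\langle A_ke_j,v\rangle e_j ,
\]
so $\widehat A$ satisfies \eqref{formal} on $Z_k$. The zero rows of $A$ are zero rows of $\widehat A$, and the $j$-th row has become zero. The induction hypothesis applies to $\widehat A$.
\end{proof}

For such a set $K$ put $A'=\sum X_i\otimes X_i$ and $\LL'=\dv(A'\nabla)+b\cdot\nabla$. The coefficients of $\LL$ and $\LL'$ have the same Taylor series at the points of $K$, so $\LL'$ satisfies (H1) and (H2) near $K$. The rows of $A'$ are smooth combinations of the $X_i$. Hence $\LL'$ is a H\"ormander operator near $K$. We mark with a prime the objects attached to it. After subdividing $K$, we may assume that it lies in a Green set $U$ of $\LL$ and in a Green set $U'$ of $\LL'$. We call these compact sets \emph{pieces}. If $\LL$ itself satisfies (H2$'$), we take $\LL'=\LL$, and as pieces any countable family of compact subsets of Green sets which covers $X$.

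\begin{lemma}\label{transfer}
Let $K$ be a piece.
\begin{itemize}
\item[$(a)$] The operators $\LL$ and $\LL'$ have the same polar, and the same semipolar, Borel subsets of $K$.
\item[$(b)$] $\HH$ and $\HH'$ are comparable on subsets of $K$, and $|B(x,2r)|\le C|B(x,r)|$ for $x\in K$ and small $r$.
\item[$(c)$] A compact subset of $K$ which is strongly achronal for $\LL'$ is achronal for $\LL$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $V$ be open, with $K\subseteq V\subset\subset U\cap U'$. For $y\in K$ let $v_y=G'(\cdot,y)$. Each $\partial_{x_j}$ is a smooth combination of commutators of $X_1,\dots,X_m,b$. So \eqref{green}, \eqref{eucl} and \eqref{int} give, for every multi-index $\beta$,
\[
|\partial^\beta v_y(x)|\le C_\beta|x-y|^{-M_\beta}\qquad\forall x\in V\sm\{y\},
\]
with constants independent of $y$. We can write $(\LL-\LL')v=\sum_{|\beta|\le2}\partial^\beta(e_\beta v)$, with coefficients $e_\beta$ which are flat on $K$. The products $e_\beta v_y$ therefore extend smoothly across $y$, and they form a bounded family in $C^\infty(V)$.

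The functions $g_y=G(\cdot,y)-v_y$ are bounded in $L^1(V)$, and $\LL g_y=-(\LL-\LL')v_y$ is bounded in $C^\infty(V)$. By the hypoellipticity of $\LL$ and the closed graph theorem, the $g_y$, redefined at $y$, form a bounded family in $C^\infty(V)$. So, if $\mu\in\MM(K)$ has no atoms, $G\mu$ and $G'\mu$ differ in $V$ by a continuous function. Away from $K$ both potentials are bounded and continuous. Now apply Lemma \ref{crit}, noting that the measures in its parts $(a)$ and $(d)$ have no atoms.

$(b)$ Let $x$ be at Euclidean distance $O(r)$ from $K$. Take an $r$-path from $x$ for one of the two operators, and the path from $x$ with the same controls for the other. Both stay at distance $O(r)$ from $K$, where
\[
\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}=O(r^l)\qquad\forall l .
\]
By Gronwall's lemma and \eqref{eucl}, their endpoints are at distance $O(r^l)$ for every $l$, both for $d$ and for $d'$. For small $r$ it follows that
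\[
B'(x,r/2)\subseteq B(x,r)\subseteq B'(x,2r).
\]
This applies to every small ball which meets $K$. Since $d'$ is doubling, $(b)$ follows.

$(c)$ Let $x,y\in K$ and $x\prec_\eps y$, with $r=d(x,y)$ small in terms of $\eps$. Then $r'=d'(x,y)$ lies between $r/2$ and $2r$, and
\[
B'(y,\eps r'/4)\subseteq B(y,\eps r)\subseteq\PP(x,r/\eps).
\]
By the proof of $(b)$, every point of the last set is at $d'$-distance less than $r'^2$ from $\PP'(x,r/\eps)\subseteq\PP'(x,4r'/\eps)$. Thus $x\prec^*_{\eps/4}y$ for $\LL'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The implication $(iii)\Rightarrow(ii)$ is trivial, and $(iv)\Rightarrow(i)$ follows from (P1). The pieces cover $X$ up to a polar set. So in the remaining assertions we may assume that $E$ is contained in a piece $K$. We proceed in two steps.

\begin{itemize}
\item[(1)] \emph{If $\HH(E)<\infty$, then $E$ is semipolar. If $\HH(E)=0$, then $E$ is polar.}
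\end{itemize}

Since balls are open, $E$ lies in a Borel subset of $K$ of the same measure, so we may assume that $E$ is Borel. By Lemma \ref{transfer} we may also assume that $\LL$ is a H\"ormander operator. Let $\mu\in\MM(E)$ have bounded potential $u$, and let $\phi$ be the cutoff function \eqref{cut} of $B(x,r/\kappa)$. Since $\int\LL^*\phi\,dy=0$, for $x$ near $K$ and small $r$ we have
\[
\mu(B(x,r))\le\int\phi\,d\mu=-\int(u-u(x))\,\LL^*\phi\,dy\le C\,h(x,r)\operatorname*{osc}_{B(x,r/\kappa)}u .
\]
Hence $\mu(E)\le C\,\HH(E)\sup u$, and so $\HH(E)>0$. If $u$ is continuous, the oscillation tends to $0$ uniformly as $r\to0$, and so $\HH(E)=\infty$. Both claims now follow from Lemma \ref{crit}. In particular $(ii)\Rightarrow(i)$.

\begin{itemize}
\item[(2)] \emph{If $E$ is semipolar, then $(iii)$ and $(iv)$ hold.}
\end{itemize}

By (P2) we may assume that $E$ is a totally thin Borel set. Call a compact subset of $E$ \emph{good} if it is achronal and has finite $\HH$-measure.

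Every non-polar Borel set $E_0\subseteq E$ contains a non-polar good set. Indeed, by Lemma \ref{transfer}$(a)$, $E_0$ is semipolar and not polar for $\LL'$. Lemma \ref{crit}$(a)$ gives $\mu\in\MM(E_0)$ with $G'\mu$ bounded. Let $S$ be the set given by Proposition \ref{key} for $\LL'$ and $\mu$. Since $\mu(S)>0$, it is not polar for $\LL'$. By Lemma \ref{transfer}, $S$ is good and not polar for $\LL$.

Let $\lambda$ be the measure associated with $E$ by (P4); it is finite on $K$. Among the countable unions of good sets choose one, $\bigcup_jS_j$, of maximal $\lambda$-measure. If $E\sm\bigcup_jS_j$ were not polar, it would contain a non-polar good set. That set would have positive $\lambda$-measure, contradicting maximality. This proves $(iii)$.

Each $S_j$ is compact and totally thin, and so has empty interior. By (P1), $S_j\subseteq I(U\sm S_j)$. This proves $(iv)$ and completes the proof of Theorem \ref{main}. \qed

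\section{An application to heat and degenerate Ornstein--Uhlenbeck operators}

Denote by $z=(x,t)$ the points of $\R^{n+1}$, $n\ge1$. Let $\LL=\LL_0-\partial_t$, where $\LL_0$ is of one of the following two kinds.
\begin{itemize}
\item[(I)] $\LL_0=\dv(A(x)\nabla)$ satisfies (H1), and (H2) or (H2$'$), in $\R^n$ with $b=0$. This includes the Laplacian and the sub-Laplacians on Carnot groups.
\item[(II)] $\LL_0=\dv(A\nabla)+\langle \mathsf Bx,\nabla\rangle$ is a degenerate Ornstein--Uhlenbeck operator as in \cite[Section 5]{Ko}. That is, $\R^n=\R^{p_0}\times\dots\times\R^{p_k}$ and the matrices are constant. The only nonzero block of $A$ is the upper left one, which is positive definite. The matrix $\mathsf B$ maps $\R^{p_{j-1}}$ onto $\R^{p_j}$ for $1\le j\le k$ and vanishes on $\R^{p_k}$.
\end{itemize}
In both cases $\LL$ satisfies our hypotheses with $N=n+1$. Its drift $Y$ is divergence free and $Yt=-1$. In particular $|t-t'|\le d(z,z')^2$. We call a compact set $S\subseteq\R^{n+1}$ \emph{horizontal} if
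\[
|t-t'|=o\big(d(z,z')^2\big)\quad\text{uniformly for }z,z'\in S,\text{ as }d(z,z')\to0 .
\]
For these operators, shape alone characterizes semipolar sets.

\begin{theorem}\label{evol}
In cases {\rm(I)} and {\rm(II)}, a set is semipolar if and only if, up to a polar set, it is covered by countably many horizontal sets.
\end{theorem}

\begin{proof}
For the necessity it is enough, by Theorem \ref{main}, to show that achronal sets are horizontal. Let $0<\theta\le1$, and let $z\neq z'$ satisfy $t-t'\ge\theta r^2$, where $r=d(z,z')$. We must show that $z\prec_\eps z'$ for some $\eps=\eps(\theta)$. Every $w\in B(z',\sqrt{\theta/2}\,r)$ satisfies
\[
d(z,w)<2r,\qquad \theta r^2/2\le t-t(w)\le4r^2 .
\]
It suffices to prove that these inequalities imply $w\in\PP(z,C_\theta r)$.

In case (I), take a $2r$-path from $z$ to $w$ and replace $\alpha_0$ by the constant $t-t(w)$. In case (II), the fields $\partial_{x_1},\dots,\partial_{x_{p_0}}$ and $Y$ are left invariant on a homogeneous group, with degrees one and two respectively \cite{LP}. So we may assume $z=0$ and $r=1$. Then $w=(y,-s)$, with $y$ bounded and $\theta/2\le s\le4$. The matrix $C_s=\int_0^se^{\sigma \mathsf B}Ae^{\sigma \mathsf B^T}d\sigma$ is positive definite. The bounded control $\alpha(\sigma)=A^{1/2}e^{(s-\sigma)\mathsf B^T}C_s^{-1}y$ steers the system $\dot x=\mathsf Bx+A^{1/2}\alpha$ from $0$ to $y$ in time $s$. Reparametrizing on $[0,1]$ gives the required propagation path.

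For the sufficiency, by Theorem \ref{main} it is enough to show that $\HH(S)<\infty$ when $S$ is contained in a piece and $|t-t'|\le\frac12d(z,z')^2$ on $S$. Let $(z_j)$ be a maximal family in $S$ with mutual distances at least $10\rho$, and let
\[
W_j=\bigcup_{|s|\le1}e^{sY}B(z_j,\rho).
\]
These tubes are pairwise disjoint. Otherwise $e^{sY}B(z_j,\rho)$ meets $B(z_l,\rho)$ for some $s$ and some $l\ne j$. With $r=d(z_j,z_l)\ge10\rho$, we then have $\sqrt{|s|}\ge r-2\rho\ge\frac45r$. Hence $|t_j-t_l|\ge|s|-2\rho^2>\frac12r^2$, a contradiction.

The flow of $Y$ preserves volume, and an orbit spends a time at most $2\rho^2$ in $B(z_j,\rho)$. So Fubini's theorem gives $h(z_j,\rho)\le|W_j|$. The tubes lie in a fixed bounded set, and the balls $B(z_j,10\rho)$ cover $S$. By Lemma \ref{transfer}$(b)$, $\sum_jh(z_j,10\rho)\le C$ for all small $\rho$. Thus $\HH(S)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
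For the heat operator, $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. A horizontal set of small diameter is therefore the graph of a function $f$ on a compact subset of $\R^n$, with $|f(x)-f(x')|=o(|x-x'|^2)$ uniformly. By Whitney's extension theorem \cite{Wh}, $f$ extends to a function in $C^2(\R^n)$ whose first and second derivatives vanish on that subset. Conversely, if $f\in C^2(\R^n)$, then locally uniformly
\begin{equation}\label{trap}
f(x')-f(x)=\tfrac12\langle\nabla f(x)+\nabla f(x'),x'-x\rangle+o(|x-x'|^2).
\end{equation}
So the graph of $f$ over a compact set of critical points is horizontal. The first assertion now follows from Theorem \ref{evol}.

For the second, let $\omega$ be any nondecreasing function with $\omega(0+)=0$. We construct a non-polar horizontal set $S$ such that every compact set $S'\subseteq S$ satisfying
\begin{equation}\label{modulus}
|t-t'|\le M\,|x-x'|^2\,\omega(|x-x'|)\qquad\forall z,z'\in S',
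\end{equation}
for some $M$, is polar. This is enough. Indeed, for $f\in C^{2,\alpha}_{\rm loc}$ the remainder in \eqref{trap} is $O(|x-x'|^{2+\alpha})$, and we can take $\omega(r)=1/\log(e+1/r)$.

For $k\ge1$ let $\delta_k=4^{-k}$ and $\eps_k=64^{-k}$. Choose reciprocals of integers $r_k$ such that $3r_{k+1}<\delta_kr_k$ and $\omega(3r_k)\le\eps_k/k$. Let $\chi(s)\in\{0,1\}$ be the parity of the integer part of $s$, and set
\[
D=\{x\in[0,1]^n\ |\ \dist(x_1,r_k\mathbb Z)\ge\delta_kr_k\ \ \forall k\},\qquad f(x)=\sum_k\eps_kr_k^2\,\chi(x_1/r_k).
\]
Then $D$ is compact and $|D|\ge1-2\sum\delta_k=1/3$. The $k$-th term of $f$ takes the same value at $x,x'\in D$ unless $|x-x'|\ge\delta_kr_k$. Hence
\begin{equation}\label{incr}
|f(x)-f(x')|\le\sum_{\delta_kr_k\le|x-x'|}\eps_kr_k^2\le|x-x'|^2\sum_{\delta_kr_k\le|x-x'|}4^{-k}.
\end{equation}
So the graph $S$ of $f$ over $D$ is horizontal, and $d(z,z')=|x-x'|$ on $S$.

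Let $\mu$ be the lift to $S$ of the Lebesgue measure on $D$. Then $\mu(B(z,r))\le Cr^n$. The heat kernel is at most $C|t|\,|x|^{-n-2}$. By the first inequality in \eqref{incr}, the heat potential of $\mu$ at points of $S$ is at most
\[
C\sum_k\eps_kr_k^2\int_{|y|\ge\delta_kr_k}\frac{dy}{|y|^{n+2}}\le C\sum_k4^{-k}.
\]
Green functions are dominated by the heat kernel, so \eqref{size} holds for all $n\ge1$. By Lemma \ref{max1}, the restriction of $\mu$ to a compact set of small diameter has bounded potential. By Lemma \ref{crit}$(a)$, $S$ is not polar.

Finally, let $S'\subseteq S$ satisfy \eqref{modulus}, and suppose that its projection $D'\subseteq D$ has a point of density $x$. For large $k$ there is $x'\in D'$ with $|x-x'|\le3r_k$ and $\chi(x_1'/r_k)\ne\chi(x_1/r_k)$. The terms of $f$ of index less than $k$ agree at $x$ and $x'$. Those of index greater than $k$ contribute at most $\eps_kr_k^2/2$ to the difference. Therefore
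\[
\tfrac12\eps_kr_k^2\le|f(x)-f(x')|\le 9Mr_k^2\,\eps_k/k,
\]
which is false for large $k$. Thus $|D'|=0$ and $\HH(S')=0$. By Theorem \ref{main}, $S'$ is polar.
\end{proof}

\end{document}
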